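\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Mc}{\widetilde{\mathfrak{M}}_c}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\baselineskip=17pt

\title[Frattini's Theorem]{Frattini's theorem fails for pseudofinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a soluble pseudofinite group of finite exponent with a non-trivial centreless definable normal subgroup which has no proper definable supplement. This gives a negative answer to a question of Cornulier and Wilson \cite{CW}. We also show that Frattini's theorem does hold for definable normal subgroups of finite exponent when the ambient pseudofinite group is $\mathrm{NTP}_2$ or satisfies a chain condition on centralizers.
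\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a normal subgroup of a group $G$. A \textsl{supplement} to $N$ is a subgroup $H\leq G$ with $HN=G$. If $G$ is finite and $N$ is not nilpotent, then $N$ has a proper supplement, namely the normalizer of a non-normal Sylow subgroup of $N$. This is Frattini's theorem, usually phrased as the nilpotence of the Frattini subgroup $\Phi(G)$.

A group is \textsl{pseudofinite} if it satisfies every first-order sentence which holds in all finite groups, and \textsl{pseudo-(finite nilpotent)} if it satisfies every sentence which holds in all finite nilpotent groups. We work in the language of groups, and definable sets may have parameters.

Some basic notions of finite group theory pass to pseudofinite groups because they have a first-order description. Wilson showed that one sentence recognises the soluble groups among the finite groups \cite{Wilson06}, and that one formula defines the soluble radical.

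\begin{fact}\label{fact-radical}(\cite{Wilson09})
There is a formula without parameters which defines, in every finite group, the largest soluble normal subgroup.
\end{fact}

Nilpotence behaves differently. Cornulier and Wilson \cite{CW} proved that no sentence recognises the nilpotent groups among the finite groups, and that no formula defines the Frattini subgroup in every finite group. In the same paper they obtained what they call a very weak form of Frattini's theorem for pseudofinite groups. They left the full statement open.

\begin{question}\label{question-CW}(\cite{CW})
Let $G$ be a pseudofinite group and $N$ a definable normal subgroup which is not pseudo-(finite nilpotent). Does $N$ have a proper definable supplement?
\end{question}

The classical proof does not answer this, since it gives no uniform definition of the Sylow subgroup or of its normalizer. The question is whether some other supplement can always take its place.

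In this paper we show that the answer is negative, already for soluble groups of finite exponent. We then show that no example of finite exponent can have a tame theory. The following terminology is used throughout.

\begin{definition}
A definable normal subgroup $N$ of $G$ is \textsl{definably Frattini} if $G$ is its only definable supplement.
\end{definition}

\begin{definition}
A group $G$ is an \textsl{$\Mc$-group} if for some $d\in\mathbb{N}$ there are no $g_0,\ldots,g_d\in G$ such that
$$[C_G(g_0,\ldots,g_{i-1}):C_G(g_0,\ldots,g_i)]>d\quad\text{for all }1\leq i\leq d.$$
\end{definition}

\begin{definition}
A formula $\varphi(x;y)$ has $\mathrm{TP}_2$ if in some model there are tuples $(b_{ij})_{i,j<\omega}$ such that
\begin{enumerate}
\item for each $i$, the formulas $\varphi(x;b_{ij})$ with $j<\omega$ are pairwise inconsistent;
\item for each $f:\omega\to\omega$, the set $\{\varphi(x;b_{if(i)}):i<\omega\}$ is consistent.
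\end{enumerate}
A group is $\mathrm{NTP}_2$ if no formula has $\mathrm{TP}_2$ in its theory.
\end{definition}

\begin{remark}
Groups with a simple theory and groups with an NIP theory are $\mathrm{NTP}_2$. We refer to \cite{CKS} for $\mathrm{NTP}_2$ groups and to \cite{Hempel} for the $\Mc$-condition.
\end{remark}

Our results are as follows.

\begin{mainthm}\label{mainthm}
\leavevmode
\begin{enumerate}
\item Let $p,q,s$ be distinct primes. There is an infinite pseudofinite group $G$, soluble of derived length at most $4$ and of exponent dividing $pq^2s^2$, in which
$$N:=\{x\in G:x^{pq}=1\}$$
is a definably Frattini normal subgroup. The group $N$ is metabelian and centreless, and contains an element of order $p$ and an element of order $q$ which do not commute. In particular, $N$ is not pseudo-(finite nilpotent).
\item Let $G$ be a pseudofinite group which is $\mathrm{NTP}_2$ or an $\Mc$-group. Then every definably Frattini subgroup of $G$ of finite exponent is pseudo-(finite nilpotent).
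\end{enumerate}
\end{mainthm}

The first part also rules out definable versions of two other classical statements.

\begin{corollary}\label{cor-main}
Let $G$ and $N$ be as in Main Theorem \ref{mainthm}(1).
\begin{enumerate}
\item Every maximal proper definable subgroup of $G$ contains $N$. Hence the intersection of these subgroups is not locally nilpotent.
\item The set $V:=\{x\in G:x^p=1\}$ is an abelian normal subgroup, the exponents of $V$ and $G/V$ are coprime, and $V$ has no definable complement in $G$.
\end{enumerate}
\end{corollary}

Our group is an ultraproduct of affine primitive groups $V\rtimes K$ with $\Phi(K)\neq 1$. A definable subgroup is normalized by every element which commutes with its parameters, while a complement to $V$ is normalized by no non-zero vector. So no complement can be defined from $n$ parameters if every $n$-generated subgroup of $K$ fixes a non-zero vector. The difficulty is to arrange this with $V$ irreducible. We do so by a random choice of an irreducible character of a wreath product.

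\begin{remark}
The first part of the Main Theorem is independent of the Classification of Finite Simple Groups. The second part uses it through Facts \ref{fact-radical} and \ref{fact-FKS}, to reduce to soluble normal subgroups.
\end{remark}

Section \ref{sec2} constructs the characters and the corresponding modules. Section \ref{sec3} answers Question \ref{question-CW}; the finite statement is Theorem \ref{thm-finite} and the pseudofinite one is Theorem \ref{thm-counter}. Section \ref{sec4} treats the cases in which definable supplements exist, and leads to Theorem \ref{thm-tame}.

\section{Almost Regular Characters of Wreath Products}\label{sec2}

In this section we find irreducible characters which are small at every non-identity element. We fix a prime $s$ and a non-trivial finite group $P$ with $Z(P)=1$. For $r\geq 1$ let $\Omega_r$ be the additive group of $\mathbb{F}_s^r$, and let
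$$K_r:=P^{\Omega_r}\rtimes\Omega_r$$
be the regular wreath product, in which $\Omega_r$ permutes the coordinates by translation.

\begin{definition}
For $\rho\in\Irr(P)$ put $\bar\rho:=\rho/\rho(1)$. The \textsl{Plancherel measure} is the probability measure on $\Irr(P)$ given by $\mu(\rho):=\rho(1)^2/|P|$.
\end{definition}

\begin{lemma}\label{lem-moments}
Let $x\in P\setminus\{1\}$ and let $\rho$ be distributed according to $\mu$. Then $\mathbb{E}\,\bar\rho(x)=0$ and $\mathbb{E}\,|\bar\rho(x)|^2\leq 1/2$.
\end{lemma}

\begin{proof}
By the column orthogonality relations,
$$\mathbb{E}\,\bar\rho(x)=\frac{1}{|P|}\sum_\rho\rho(1)\rho(x)=0,\qquad
\mathbb{E}\,|\bar\rho(x)|^2=\frac{1}{|P|}\sum_\rho|\rho(x)|^2=\frac{|C_P(x)|}{|P|}.$$
As $x$ is not central, $C_P(x)$ has index at least $2$.
\end{proof}

We need the bounded differences inequality.

\begin{fact}\label{fact-McD}(\cite[Lemma 1.2]{McDiarmid})
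Let $Z$ be a real-valued function of $m$ independent random variables. Suppose that changing one of the variables changes $Z$ by at most $c$. Then for every $\delta>0$,
$$\mathbb{P}\big(|Z-\mathbb{E}Z|\geq\delta\big)\leq 2\exp\big(-2\delta^2/(mc^2)\big).$$
\end{fact}

\begin{theorem}\label{thm-character}
Let $0<\varepsilon<1$. For all sufficiently large $r$ there is $\chi\in\Irr(K_r)$ such that $|\chi(g)|\leq\varepsilon\chi(1)$ for all $g\in K_r\setminus\{1\}$.
\end{theorem}

\begin{proof}
Put $\delta:=\varepsilon^2/2$ and fix $k\geq 1$ with $2^{-k}\leq\delta$. Write $\Omega:=\Omega_r$, $m:=|\Omega|$ and $B:=P^\Omega$. Choose characters $\rho_\omega\in\Irr(P)$, for $\omega\in\Omega$, independently according to $\mu$. Then
$$\theta(b):=\prod_{\omega\in\Omega}\rho_\omega(b_\omega)$$
is an irreducible character of $B$. Let $\chi$ be the character of $K_r$ induced from $\theta$. It vanishes outside the normal subgroup $B$, and for $b\in B$ we have
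\begin{equation}\label{eq-chi}
\frac{\chi(b)}{\chi(1)}=\frac1m\sum_{t\in\Omega}\prod_{\omega\in\Omega}\bar\rho_{\omega+t}(b_\omega).
\end{equation}

\begin{claim}\label{claim-irreducible}
With probability tending to $1$ as $r\to\infty$, the character $\chi$ is irreducible.
\end{claim}

\begin{proof}
By Clifford's theory \cite[Theorem 6.11]{Isaacs}, it is enough that no $t\in\Omega\setminus\{0\}$ fixes $\theta$. Such a $t$ fixes $\theta$ exactly when $\omega\mapsto\rho_\omega$ is constant on each of the $m/s$ cosets of $\langle t\rangle$. Let $c:=\max_\rho\mu(\rho)$. Then $c<1$ because $P\neq 1$. The labelling is constant on a given coset with probability $\sum_\rho\mu(\rho)^s\leq c$, independently for different cosets. So the probability that some $t\neq 0$ fixes $\theta$ is at most $mc^{m/s}$, which tends to $0$.
\end{proof}

There are exponentially many $b\in B$, so we do not take a union bound over all of them. Instead we look at no more than $k$ coordinates at a time. For $S\subseteq\Omega$ with $1\leq|S|\leq k$ and $x\in(P\setminus\{1\})^S$, define
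$$X_{S,x}:=\frac1m\sum_{t\in\Omega}\prod_{\omega\in S}\bar\rho_{\omega+t}(x_\omega),\qquad
Y_{S,x}:=\frac1m\sum_{t\in\Omega}\prod_{\omega\in S}|\bar\rho_{\omega+t}(x_\omega)|^2.$$

\begin{claim}\label{claim-concentration}
With probability tending to $1$ as $r\to\infty$, we have $|X_{S,x}|\leq 2\delta$ and $Y_{S,x}\leq 2^{-|S|}+\delta$ for all such pairs $(S,x)$.
\end{claim}

\begin{proof}
For fixed $t$ the factors of each product are independent. Hence $\mathbb{E}X_{S,x}=0$ and $\mathbb{E}Y_{S,x}\leq 2^{-|S|}$ by Lemma \ref{lem-moments}.

A given $\rho_\nu$ occurs in the summand indexed by $t$ only if $\nu-t\in S$, so in at most $k$ summands. Every summand has modulus at most $1$. Thus changing $\rho_\nu$ changes each of $\operatorname{Re}X_{S,x}$, $\operatorname{Im}X_{S,x}$ and $Y_{S,x}$ by at most $2k/m$. By Fact \ref{fact-McD}, each of these three variables differs from its mean by at least $\delta$ with probability at most $2\exp(-\delta^2m/(2k^2))$.

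There are at most $(m|P|)^k$ pairs $(S,x)$. So the claim fails with probability at most
$$6(m|P|)^k\exp\big(-\delta^2m/(2k^2)\big),$$
which tends to $0$.
\end{proof}

For large $r$ we can therefore fix the $\rho_\omega$ so that the conclusions of both claims hold. Let $b\in B\setminus\{1\}$, and let $\Sigma:=\{\omega:b_\omega\neq1\}$ be its support. If $|\Sigma|\leq k$, then \eqref{eq-chi} gives
$$\frac{|\chi(b)|}{\chi(1)}=|X_{\Sigma,b|_\Sigma}|\leq 2\delta\leq\varepsilon.$$
If $|\Sigma|>k$, take $S\subseteq\Sigma$ of size $k$. Apply the Cauchy--Schwarz inequality to \eqref{eq-chi}, and bound the factors with $\omega\notin S$ by $1$. We get
$$\frac{|\chi(b)|^2}{\chi(1)^2}\leq Y_{S,b|_S}\leq 2^{-k}+\delta\leq\varepsilon^2.$$
Since $\chi$ vanishes outside $B$, the theorem follows.
\end{proof}

To turn this estimate into fixed vectors, we bound the orders of subgroups with few generators.

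\begin{lemma}\label{lem-order}
For each $n\geq1$ there is $\lambda(n)\geq 2$, independent of $r$, such that every subgroup of $K_r$ generated by $n$ elements has order at most $\lambda(n)$.
\end{lemma}

\begin{proof}
Let $L$ be such a subgroup and put $L_0:=L\cap P^{\Omega_r}$. Then $[L:L_0]\leq s^n$. By Schreier's lemma, $L_0$ is generated by elements $b^1,\ldots,b^h$ with $h\leq ns^n$. If $(b^1_\omega,\ldots,b^h_\omega)=(b^1_\nu,\ldots,b^h_\nu)$, then every element of $L_0$ has equal coordinates at $\omega$ and $\nu$. So $L_0$ embeds into a product of at most $|P|^h$ copies of $P$. We may take $\lambda(n):=s^n|P|^{|P|^{ns^n}}$.
\end{proof}

\begin{corollary}\label{cor-module}
Let $p$ be a prime not dividing $s|P|$, and let $n\geq1$. For all sufficiently large $r$ there is a faithful irreducible $\mathbb{F}_pK_r$-module $V$ such that $C_V(L)\neq0$ for every subgroup $L\leq K_r$ generated by $n$ elements.
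\end{corollary}

\begin{proof}
Take $\chi$ from Theorem \ref{thm-character} with $\varepsilon:=1/\lambda(n)$. For $L$ as in the statement, the multiplicity of the trivial character in $\chi|_L$ is
$$\frac1{|L|}\sum_{g\in L}\chi(g)\geq\frac{\chi(1)}{|L|}\big(1-(|L|-1)\varepsilon\big)>0.$$

Let $E$ be a finite field of characteristic $p$ which is a splitting field for all subgroups of $K_r$. As $p$ does not divide $|K_r|$, the character $\chi$ is the Brauer character of an irreducible $EK_r$-module $U$ \cite[Theorem 15.13]{Isaacs}. For the same reason $U$ is a semisimple $EL$-module, and $\dim_EC_U(L)$ is the multiplicity computed above. Thus $C_U(L)\neq0$. Moreover $U$ is faithful, since $\chi(g)\neq\chi(1)$ for $g\neq1$.

Let $V$ be an irreducible $\mathbb{F}_pK_r$-submodule of $U$. Then $\sum_{a\in E}aV$ is a non-zero $EK_r$-submodule, so it equals $U$. Hence, as an $\mathbb{F}_pK_r$-module, $U$ is a direct sum of copies of $V$. It follows that $V$ is faithful and that $C_V(L)\neq0$.
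\end{proof}

\section{Normal Subgroups without Definable Supplements}\label{sec3}

In this section we prove the first part of the Main Theorem. Fix distinct primes $p,q,s$.

We first choose a centreless group $P$ with non-trivial Frattini subgroup. Let
$$A:=(\mathbb{Z}/q^2\mathbb{Z})[\zeta]/(1+\zeta+\cdots+\zeta^{s-1}).$$
Additively, $A$ is a direct sum of $s-1$ cyclic groups of order $q^2$. We have $\zeta^s=1$. Also $\zeta-1$ is a unit, since $A/(\zeta-1)\cong\mathbb{Z}/(q^2,s)=0$. So multiplication by $\zeta$ is an automorphism of $(A,+)$ of order $s$ with no non-zero fixed point. Therefore
$$P:=A\rtimes\langle\zeta\rangle$$
has trivial centre. For $s=2$ it is the dihedral group of order $2q^2$.

Let $K_r=P^{\Omega_r}\rtimes\Omega_r$ as in Section \ref{sec2}, and put
$$D_r:=A^{\Omega_r},\qquad Q_r:=(qA)^{\Omega_r}.$$
The quotient $K_r/D_r$ is a metabelian group of exponent dividing $s^2$. Hence $D_r$ is the unique Sylow $q$-subgroup of $K_r$. The subgroup $Q_r$ equals $\Phi(D_r)$. It is non-trivial and normal in $K_r$, and it consists of all elements of $K_r$ of order dividing $q$.

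\begin{lemma}\label{lem-Frattini}
The only supplement to $Q_r$ in $K_r$ is $K_r$.
\end{lemma}

\begin{proof}
Suppose $HQ_r=K_r$. By Dedekind's law, $(H\cap D_r)Q_r=D_r$. As $Q_r=\Phi(D_r)$, we get $D_r\leq H$. So $H=HQ_r=K_r$.
\end{proof}

\begin{theorem}\label{thm-finite}
For every $n\geq1$ there is a finite group $G_n$ of order at least $n$ with the following properties.
\begin{enumerate}
\item $G_n$ has derived length at most $4$ and exponent dividing $pq^2s^2$. The set $V_n:=\{x:x^p=1\}$ is a non-trivial abelian normal Sylow $p$-subgroup.
\item The set $N_n:=\{x:x^{pq}=1\}$ is a metabelian centreless normal subgroup. It contains an element of order $p$ and an element of order $q$ which do not commute.
\item Let $H$ be a supplement to $N_n$, and suppose that $C_{G_n}(a_1,\ldots,a_n)$ normalizes $H$ for some $a_1,\ldots,a_n\in G_n$. Then $H=G_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
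Take $r\geq n$ and a module $V$ as in Corollary \ref{cor-module}. Write $K:=K_r$ and $Q:=Q_r$, and define
$$G_n:=V\rtimes K.$$
Since $p$ does not divide $|K|$, we have $V_n=V$. The remaining assertions of (1) follow from the description of $K$ above.

If $x^{pq}=1$, then the image of $x$ in $K$ has order dividing $q$, so $x\in VQ$. Conversely, if $x\in VQ$, then $x^q\in V$ and $x^{pq}=1$. Hence $N_n=VQ$, which is normal and metabelian. The subspace $C_V(Q)$ is a $K$-submodule, because $Q$ is normal in $K$. It is proper, because $V$ is faithful and $Q\neq1$. Thus
\begin{equation}\label{eq-nofixed}
C_V(Q)=0.
\end{equation}
A central element of $VQ$ acts trivially on $V$, so it lies in $V$ by faithfulness, and it is then trivial by \eqref{eq-nofixed}. Also by \eqref{eq-nofixed}, a non-zero element of $V$ fails to commute with some element of $Q$. This proves (2).

Let $H$ and $a_1,\ldots,a_n$ be as in (3). The image of $H$ in $K$ is a supplement to $Q$, so $HV=G_n$ by Lemma \ref{lem-Frattini}. The subgroup $H\cap V$ is normalized by $H$ and by the abelian group $V$. It is therefore a $K$-submodule of $V$. If $H\cap V=V$, then $H=G_n$.

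Suppose that $H\cap V$ is trivial. Let $L\leq K$ be generated by the images of $a_1,\ldots,a_n$. By the choice of $V$ there is a non-zero $v\in C_V(L)$. As $V$ is abelian, $v$ commutes with each $a_i$. So $v$ normalizes $H$, and
$$[H,v]\leq H\cap V=1.$$
Then $v$ is centralized by $HV=G_n$, which contradicts \eqref{eq-nofixed}.
\end{proof}

\begin{remark}
By Theorem \ref{thm-finite}(3), no formula of any complexity defines a proper supplement to $N_n$ from $n$ parameters. In particular, there is no finite list of formulas whose instances provide, in every finite soluble group, a proper supplement to every non-nilpotent normal subgroup.
\end{remark}

We can now answer Question \ref{question-CW}.

\begin{theorem}\label{thm-counter}
Let $\mathcal{U}$ be a non-principal ultrafilter on the positive integers. Then $G:=\prod_nG_n/\mathcal{U}$ has all the properties listed in Main Theorem \ref{mainthm}(1).
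\end{theorem}

\begin{proof}
The group $G$ is infinite and pseudofinite. By \L o\'s's Theorem and parts (1) and (2) of Theorem \ref{thm-finite}, $G$ and $N:=\{x:x^{pq}=1\}$ have the stated algebraic properties. The sentence
$$\forall x\,\forall y\,\big((x^p=1\wedge y^q=1)\to xy=yx\big)$$
holds in all nilpotent groups and fails in $N$. So $N$ is not pseudo-(finite nilpotent).

Suppose that a formula $\varphi(x,\bar a)$ defines a proper supplement to $N$, where $\bar a$ has length $\ell$ and is represented by tuples $\bar a_n$ from $G_n$. By \L o\'s's Theorem there is $n\geq\ell$ such that $H:=\varphi(G_n,\bar a_n)$ is a proper supplement to $N_n$. Conjugation by an element of $C_{G_n}(\bar a_n)$ is an automorphism fixing $\bar a_n$, so it preserves $H$. After padding $\bar a_n$ with identity elements, this contradicts Theorem \ref{thm-finite}(3). Hence $N$ is definably Frattini.
\end{proof}

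\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $H$ be a maximal proper definable subgroup. Then $HN$ is a definable subgroup, and it is proper because $N$ is definably Frattini. So $HN=H$ and $N\leq H$. A group containing non-commuting elements of orders $p$ and $q$ is not locally nilpotent, which gives (1).

By Theorem \ref{thm-finite}(1), $V$ is a non-trivial abelian normal subgroup and $G/V$ has exponent dividing $q^2s^2$. Since $V\leq N$, a definable complement to $V$ would be a proper definable supplement to $N$. This gives (2).
\end{proof}

\section{Normal Subgroups with Definable Supplements}\label{sec4}

This section is devoted to the second part of the Main Theorem.

Let $G$ be pseudofinite and let $N=\psi(G,\bar a)$ be a definably Frattini subgroup. Every formula satisfied by $\bar a$ is satisfied by some tuple in some finite group. So $(G,\bar a)$ is elementarily equivalent to an ultraproduct of finite groups with named tuples. The exponent of $N$, the $\Mc$-condition and $\mathrm{NTP}_2$ depend only on the theory of $(G,\bar a)$. So does the property of being definably Frattini: for each formula $\varphi(x,\bar y)$, one sentence says that no instance of $\varphi$ defines a proper supplement to $N$. We may therefore assume that
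$$(G,\bar a)=\prod_{i\in I}(G_i,\bar a_i)/\mathcal{U},$$
where each $G_i$ is finite and $N_i:=\psi(G_i,\bar a_i)$ is normal in $G_i$. By \L o\'s's Theorem we then have:
\begin{itemize}
\item[$(\ast)$] there is no formula $\varphi(x,\bar y)$ such that, for almost all $i$, some instance of $\varphi$ defines a proper supplement to $N_i$ in $G_i$.
\end{itemize}

We start with the reduction to soluble groups. We claim no novelty for this step, which should be compared with the weak form of Frattini's theorem in \cite{CW}. The short proof is included for completeness.

\begin{fact}\label{fact-FKS}(\cite[Lemma 12.1]{FKS})
Every non-abelian finite simple group $S$ has a conjugacy class of involutions which is invariant under $\operatorname{Aut}(S)$.
\end{fact}

\begin{lemma}\label{lem-soluble}
For almost all $i$, the group $N_i$ is soluble.
\end{lemma}

\begin{proof}
Suppose $N_i$ is not soluble, and let $R$ be its soluble radical. Then $R$ is normal in $G_i$. Let $M$ be a minimal normal subgroup of $G_i/R$ contained in $N_i/R$. It is a direct product $S_1\times\cdots\times S_k$ of copies of a non-abelian simple group $S$.

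Fix a class of $S$ as in Fact \ref{fact-FKS}. Its image $T_j$ under an isomorphism $S\to S_j$ does not depend on the isomorphism. As automorphisms of $M$ permute the factors, $T:=T_1\times\cdots\times T_k$ is a conjugacy class of $M$ which is invariant under $G_i/R$. Choose $y\in N_i$ with $yR\in T$. Then $G_i/R=C_{G_i/R}(yR)M$, and $yR$ is not central in $M$. Hence
$$\{g\in G_i:[g,y]\in R\}$$
is a proper supplement to $N_i$. By Fact \ref{fact-radical}, applied inside $N_i$, it is defined by an instance of a formula which does not depend on $i$. The lemma now follows from $(\ast)$.
\end{proof}

For a finite group $X$ and a prime $p$, we write $O_p(X)$ for the largest normal $p$-subgroup and $F(X)$ for the Fitting subgroup.

\begin{lemma}\label{lem-Op}
Let $X$ be a finite group of exponent dividing $e$, and let $e_p$ be the largest power of $p$ dividing $e$. Then
$$O_p(X)=\{x\in X:\forall y\in X\ (y^{e_p}=1\to(xy)^{e_p}=1)\}.$$
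\end{lemma}

\begin{proof}
If $x\in O_p(X)$ and $y$ is a $p$-element, then $xy$ lies in the $p$-group $O_p(X)\langle y\rangle$. Conversely, the set on the right is closed under products and under conjugation. Taking $y=1$ shows that it consists of $p$-elements. So it is a normal $p$-subgroup.
\end{proof}

We use two standard properties of coprime action.

\begin{fact}\label{fact-coprime}(\cite[8.2.2]{KS})
Let a finite $q$-group $D$ act on a finite group $Y$ of order prime to $q$, and let $Y_0\trianglelefteq Y$ be $D$-invariant. Then $C_{Y/Y_0}(D)=C_Y(D)Y_0/Y_0$. In particular, if $D$ acts trivially on $Y_0$ and on $Y/Y_0$, then it acts trivially on $Y$.
\end{fact}

The next lemma extracts from a large chief factor a configuration which violates both tameness conditions. Treating many independent directions as one block, to obtain centralizers of large index, is a standard device; see for instance \cite[Lemma 4.1]{Zou}. Arrays of cosets of normal subgroups are used to witness $\mathrm{TP}_2$ in \cite{CKS}. Our centralizers need not be normal, so we work with double cosets.

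\begin{lemma}\label{lem-array}
Let $X$ be a soluble, non-nilpotent normal subgroup of a finite group $\Gamma$. Let $M/F(X)$ be a minimal normal subgroup of $\Gamma/F(X)$ contained in $X/F(X)$, of order $q^r$ with $q$ prime. Let $Q$ be a Sylow $q$-subgroup of $M$, and put $W:=\prod_{p\neq q}O_p(X)$.
\begin{enumerate}
\item $[Q:O_q(X)]=q^r$, and $N_\Gamma(Q)$ is a proper supplement to $X$.
\item Suppose $r\geq dm$. Then there are $g_1,\ldots,g_d\in Q$ and $w_{uj}\in W$, for $1\leq u\leq d$ and $1\leq j\leq m$, such that
\begin{enumerate}
\item[(a)] $w_{uj}$ commutes with $g_v$ whenever $v\neq u$;
\item[(b)] for each $u$, the double cosets $C_W(g_u)\,w_{uj}\,C_W(g_u)$ with $1\leq j\leq m$ are pairwise distinct.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(X)=W\times O_q(X)$, and $M/F(X)$ is an elementary abelian $q$-group. So $M=WQ$ and $Q\cap F(X)=O_q(X)$, and the group $\bar Q:=Q/O_q(X)$ is elementary abelian of order $q^r$. By the Frattini argument, $\Gamma=N_\Gamma(Q)M$. The subgroup $Q$ is not normal in $\Gamma$, for otherwise $Q\leq O_q(X)$ and $M=F(X)$. This proves (1).

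The group $C_Q(W)$ is normalized by $Q$ and centralized by $W$. So it lies in $O_q(M)$, which is normal in $\Gamma$ and hence contained in $O_q(X)$. Thus $C_Q(W)=O_q(X)$, and $\bar Q$ acts faithfully on $W$.

Take a series
$$W=W_0>W_1>\cdots>W_k=1$$
of normal subgroups of $M$ whose factors $U_l:=W_{l-1}/W_l$ are chief factors of $M$. The nilpotent normal subgroup $W$ centralizes every $U_l$, so each $U_l$ is an irreducible $\bar Q$-module. As $\bar Q$ is elementary abelian, the kernel of its action on $U_l$ is the kernel of some homomorphism $\lambda_l:\bar Q\to\mathbb{F}_q$. If $\lambda_l(a)\neq0$, then $C_{U_l}(a)$ is a proper submodule, so $a$ fixes no non-trivial element of $U_l$.

By faithfulness and Fact \ref{fact-coprime}, the kernels of the $\lambda_l$ have trivial intersection. Hence the $\lambda_l$ span the dual space of $\bar Q$. Since $r\geq dm$, we can choose distinct indices $l(u,j)$, for $1\leq u\leq d$ and $1\leq j\leq m$, such that the $\lambda_{l(u,j)}$ are linearly independent. For each $v$ choose $g_v\in Q$ whose image $\bar g_v\in\bar Q$ satisfies
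$$\lambda_{l(u,j)}(\bar g_v)=\begin{cases}1&\text{if }u=v,\\0&\text{if }u\neq v,\end{cases}$$
for all $u$ and $j$.

Fix $u$ and $j$, and put $l:=l(u,j)$. The $q$-group $\langle g_v:v\neq u\rangle$ acts trivially on $U_l$. By Fact \ref{fact-coprime} it centralizes some element $w_{uj}\in W_{l-1}\setminus W_l$. This gives (a).

Let $C:=C_W(g_u)$. The image of $w_{uj}$ in $W/W_l$ is a non-trivial element of $U_l$, so it is not fixed by $g_u$. Hence $w_{uj}\notin CW_l$. On the other hand, if $l(u,j')>l$, then $w_{uj'}\in W_l$, and the whole double coset $Cw_{uj'}C$ lies in the subgroup $CW_l$. So $Cw_{uj}C\neq Cw_{uj'}C$, which gives (b).
\end{proof}

We are ready to prove the second part of the Main Theorem.

\begin{theorem}\label{thm-tame}
Let $G$ be a pseudofinite group which is $\mathrm{NTP}_2$ or an $\Mc$-group, and let $N$ be a definably Frattini subgroup of finite exponent. Then $N$ is pseudo-(finite nilpotent).
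\end{theorem}

\begin{proof}
We keep the notation from the beginning of the section, and let $e$ be the exponent of $N$. It suffices to show that almost all $N_i$ are nilpotent. Suppose not. By Lemma \ref{lem-soluble} we may assume that every $N_i$ is soluble, non-nilpotent and of exponent dividing $e$.

Apply Lemma \ref{lem-array} to $N_i\trianglelefteq G_i$, and write $q_i$, $r_i$, $Q_i$ and $W_i$ for the resulting objects. As $q_i$ divides $e$, we may assume that $q_i=q$ for all $i$. By Lemma \ref{lem-Op}, the subgroups $O_q(N_i)$ and $W_i$ are defined over $\bar a_i$ by formulas which do not depend on $i$. In particular, $W:=\prod_iW_i/\mathcal{U}$ is a definable subgroup of $G$.

\begin{claim}\label{claim-unbounded}
For every $r\in\mathbb{N}$, we have $r_i>r$ for almost all $i$.
\end{claim}

\begin{proof}
Otherwise there is $r$ such that, for almost all $i$, the group $Q_i$ is a union of at most $q^r$ cosets of $O_q(N_i)$. Using coset representatives as parameters, one formula then defines $Q_i$ for almost all $i$, and hence one formula defines $N_{G_i}(Q_i)$. By Lemma \ref{lem-array}(1), this contradicts $(\ast)$.
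\end{proof}

Let $d\geq1$. By Claim \ref{claim-unbounded}, Lemma \ref{lem-array}(2) applies with $m=d$ for almost all $i$. By \L o\'s's Theorem there are $g_1,\ldots,g_d\in G$ and $w_{uj}\in W$, for $1\leq u,j\leq d$, which satisfy (a) and (b) in $G$.

By (a), the elements $w_{u1},\ldots,w_{ud}$ lie in $C_G(g_1,\ldots,g_{u-1})$. They belong to $W$, so by (b) they lie in distinct cosets of $C_G(g_u)$. Therefore
$$[C_G(g_1,\ldots,g_{u-1}):C_G(g_1,\ldots,g_u)]\geq d\quad\text{for all }1\leq u\leq d.$$
As $d$ is arbitrary, $G$ is not an $\Mc$-group.

Now let $\varphi(x;y,z)$ be the formula, with parameters $\bar a$, which says
$$x\in C_W(y)\,z\,C_W(y).$$
For fixed $u$, the formulas $\varphi(x;g_u,w_{uj})$ are pairwise inconsistent by (b). Given $f:\{1,\ldots,d\}\to\{1,\ldots,d\}$, put
$$x_f:=w_{1f(1)}w_{2f(2)}\cdots w_{df(d)}.$$
By (a), all factors of $x_f$ other than the $u$-th lie in $C_W(g_u)$. So $x_f$ satisfies $\varphi(x;g_u,w_{uf(u)})$ for every $u$. As $d$ is arbitrary, compactness shows that $\varphi$ has $\mathrm{TP}_2$, where $\bar a$ is counted among the parameter variables.

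Thus $G$ is neither an $\Mc$-group nor $\mathrm{NTP}_2$, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{thm-tame}, the groups of Theorem \ref{thm-counter} have $\mathrm{TP}_2$ and are not $\Mc$-groups. Two further questions are not decided here. We do not know whether finite exponent can be dropped from Theorem \ref{thm-tame}. We also do not know whether, without any tameness assumption, a definably Frattini subgroup of a pseudofinite group must be elementarily equivalent to an ultraproduct of finite groups of Fitting height at most two. Theorem \ref{thm-counter} shows that this bound could not be lowered.
\end{remark}

\end{document}
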